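\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\bar{R}}
\newcommand{\RRaT}{(\RR,+)^{00}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\topo}{top}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

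\title{Generating ideals with a single multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that multiplication by one element suffices to pass from large additive subgroups of a ring to ideals, and we determine the index of the resulting ideal.

Let $R$ be any ring, $H$ a subgroup of $(R,+)$ of finite index $n$, and $d=\log_2 n$. We prove that for some $a\in H$ the group $H+aH$ contains a two-sided ideal of index at most $2^{\frac{4}{27}d^3+O(d^{5/2})}$. The constant $\frac4{27}$ is optimal, even when $H$ is a subring. For model-theoretic connected components, we prove that $\RR^{00}_A=G+aG=G+Ga$, where $G=\RRaT_A$ and $a$ is a single element of $G$. This holds for all definable rings and all rings generated by definable approximate subrings, over any set of parameters. These results strengthen theorems of Krupi\'nski and Rzepecki and of Krupi\'nski, in which the multiplier ranges over the whole ring and no bound on the index is given.

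We also show that for no fixed $t$ does the sum of $H$ and $t$ copies of $R\cdot H$ always contain a left ideal of index polynomial in $n$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about how much multiplication is needed to produce an ideal from a large additive subgroup of a ring. The problem has an algebraic form, for subgroups of finite index, and a model-theoretic form, for connected components. On the algebraic side, Krupi\'nski and Rzepecki \cite[Theorem 1.1]{KR22} proved that if $H$ is an $A$-definable, finite index subgroup of $(R,+)$, then the set $H+R\cdot H$ contains an $A$-definable, two-sided ideal of finite index. We replace the factor $R$ by one element of $H$, and we find the asymptotically best bound on the index.

\begin{theorem}\label{thm:alg}
Let $R$ be an arbitrary ring, $H$ a subgroup of $(R,+)$ of finite index $n\geq 2$, and $d=\log_2 n$. Then there is $a\in H$ such that $H+aH$ contains a two-sided ideal $I$ of $R$ with
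\[
\log_2[R:I]\leq \tfrac{4}{27}d^3+O(d^{5/2}).
\]
If $R$ is $\emptyset$-definable in some structure and $H$ is $A$-definable, then $H+aH$ also contains an $A$-definable, two-sided ideal $I'$ with $\log_2[R:I']\leq d(3d+2)^2$.
\end{theorem}

All implied constants in this paper are absolute. The leading term cannot be improved: for every $n=8^k$ there is a finite ring with a \emph{subring} $H$ of index $n$ such that every two-sided ideal $I\subseteq H$ has $\log_2[R:I]\geq\frac4{27}d^3$ (Proposition~\ref{prop:sharp}). So the answer is the same for $H+aH$, for $H+H\cdot H$, and for the whole subring generated by $H$.

In particular, we get the sharp form of Lewin's lemma \cite{Lew67} that a subring of finite index contains an ideal of finite index (see also \cite{BK98}). For subrings, a bound of the shape $2^{O(d^3)}$ is easy, but we have not found the leading constant in the literature. It comes from maximizing $(d-z)z^2$, as does the constant $\frac4{27}$ in the enumeration of finite rings \cite{KP70,BM22}.

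We turn to connected components, whose definitions are recalled in Section~\ref{sec:prelim}. Let $R$ be a ring $\emptyset$-definable in a structure $M$, let $A\subseteq M$, and put $G=\RRaT_A$. The main result of \cite{KR22} says that
\[
\RR^{00}_A=G+\RR\cdot G+\RR\cdot G
\]
when $R$ is unital, and that the last summand can be omitted in positive characteristic. Krupi\'nski \cite{Kru} then proved that $\RR^{00}_A=G+\RR\cdot G$ for all definable rings. He also obtained this equality for rings generated by definable approximate subrings, under the assumption $R\subseteq\dcl(A)$. Here too one multiplier is enough, and the assumption on $A$ is not needed.

\begin{theorem}\label{thm:comp}
Let $R$ be a $\emptyset$-definable ring or, more generally, the ring generated by a $\emptyset$-definable approximate subring. Let $A\subseteq M$ be arbitrary and $G=\RRaT_A$. Then $\RR^{00}_A$ exists, and there is $a\in G$ such that
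\[
G+aG=G+Ga=\RR^{00}_A=\RR^{000}_A.
\]
\end{theorem}

The full statement is Theorem~\ref{thm:full}, and Corollary~\ref{cor:top} gives the versions for $\RR^0_A$ and for topological rings. Neither summand can be dropped, since $(\RR\cup\{1\})\cdot G$ need not be a group \cite[Section 8]{KR22}.

There is a consequence for approximate subrings $X$. Write $X^{+k}$ for the $k$-fold sumset. In \cite{Kru} it is shown that $X$ has a locally compact model for which some neighborhood of $0$ has preimage inside $X^{+4}+X\cdot X^{+4}$. A footnote in \cite{KM26} announces forthcoming work of Krupi\'nski and M.~Rzepecki which improves this set to $X^{+4}+X\cdot X^{+2}$ and shows that $X^{+4}+X\cdot X$ is not enough. In Corollary~\ref{cor:model} we obtain $X^{+4}+aX^{+2}$ for a single $a\in X$.

If the multiplier may be taken outside $H$, the index in Theorem~\ref{thm:alg} becomes much smaller. One might expect $H+R\cdot H$ to contain a left ideal of index polynomial in $n$. This is false, and no bounded number of further summands makes it true.

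\begin{theorem}\label{thm:outside}
\leavevmode
\begin{enumerate}
\item With $R$, $H$, $d$ as in Theorem~\ref{thm:alg}, there is $a\in R$ such that $H+aH$ contains a left ideal of index $2^{O(d^{3/2})}$ and a two-sided ideal of index $2^{O(d^{5/2})}$.
\item Let $t\geq1$ and $\theta_t=\log(3\cdot2^t)/\log(3\cdot 2^t-2)>1$. There are $c_t>0$ and pairs $(R,H)$ with arbitrarily large $d$ such that every left [resp. two-sided] ideal $I\subseteq H+(R\cdot H)^{+t}$ has $\log_2[R:I]\geq c_td^{\theta_t}$ [resp. $\geq c_td^{1+\theta_t}$].
\end{enumerate}
\end{theorem}

Here $\theta_1=\log_46>1.29$. In contrast to Theorem~\ref{thm:alg}, these bounds do not match, and we do not determine the right exponent for $H+R\cdot H$.

All the upper bounds are proved on the dual side. A character $\lambda$ of $(R,+)$ gives a form $(x,y)\mapsto\lambda(xy)$, and we choose $a$ so that the characters vanishing on $H+aH$ give forms of small rank. Separating forms of small and large rank is a standard device in bilinear Fourier analysis (see e.g.\ \cite{GM20}).

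\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and lists the facts we quote. Section~\ref{sec:choice} contains the lemma used to choose the multiplier. In Section~\ref{sec:main} we prove Theorems~\ref{thm:alg} and~\ref{thm:outside}(1). Section~\ref{sec:comp}, which is independent of the two preceding ones, treats connected components. The examples giving the lower bounds are in Section~\ref{sec:examples}. Section~\ref{sec:final} contains an algebraic restatement and the remaining question.

\section{Preliminaries}\label{sec:prelim}

Rings are associative, but need not be commutative or unital, and $R^1=R\oplus\Z$ is the unitization of $R$. The set of products of elements of $U$ and $V$ is denoted by $U\cdot V$ or $UV$, and $\langle U\rangle$ is the additive group generated by $U$. For subgroups $U,W$ of an abelian group, put
\[
\ell(U)=\log_2|U|,\qquad \ell(U\mid W)=\ell((U+W)/W)=\ell(U/(U\cap W)),
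\]
with value $\infty$ for infinite groups. The following remark will be used without comment.

\begin{remark}
If $U=\langle T\rangle$, then $U+W$ is generated by $W$ and at most $\ell(U\mid W)$ elements of $T$. Indeed, a generator which enlarges a subgroup at least doubles it.
\end{remark}

\begin{fact}[B.~H.~Neumann \cite{Neu54}]\label{fact:neumann}
A group is not the union of finitely many cosets of subgroups of infinite index.
\end{fact}

Let $\T=\mathbb R/\Z$. We use Pontryagin duality in two forms. First, a closed subgroup of a locally compact abelian group is the intersection of the kernels of the continuous characters which vanish on it. Second, for $\Gamma=\Hom((R,+),\T)$, taking annihilators $K\mapsto K^\perp$ is an inclusion-reversing bijection between the finite index subgroups of $(R,+)$ and the finite subgroups of $\Gamma$, and $|K^\perp|=[R:K]$.

The group $\Gamma$ is an $R^1$-bimodule under
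\[
(\lambda r)(x)=\lambda(rx),\qquad (r\lambda)(x)=\lambda(xr).
\]
The annihilator of a right submodule is a left ideal, and that of a sub-bimodule is a two-sided ideal. We write $[T]$ for the sub-bimodule generated by $T\subseteq\Gamma$, and $[\lambda]$ for $[\{\lambda\}]$.

The rest of this section is needed only for the statements about definability. Let $\bar M\succ M$ be $\kappa$-saturated and strongly $\kappa$-homogeneous, where $\kappa$ is a strong limit cardinal exceeding the sizes of $M$ and of the language. \emph{Small} and \emph{bounded} mean of size less than $\kappa$. We take $A\subseteq M$, which loses nothing as $M$ can be enlarged. A set is \emph{$A$-invariant} if it is preserved by $\Aut(\bar M/A)$.

An \emph{approximate subring} is a subset $X$ of a ring such that $0\in X=-X$ and $(X+X)\cup X\cdot X$ is covered by finitely many additive translates of $X$, by elements of the ring $R$ generated by $X$. Put $X_0=X$ and $X_{m+1}=X_m+X_m+X_m\cdot X_m$, so that $R=\bigcup_mX_m$. We call $X$ \emph{$\emptyset$-definable} if all $X_m$, and the ring operations restricted to them, are $\emptyset$-definable. Then $\RR$ denotes $\bigcup_m\bar X_m$, where $\bar X_m$ is the interpretation of $X_m$ in $\bar M$. Every type-definable subset of $\RR$ lies in some $\bar X_m$. Definable rings are the special case $X=R$.

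By $\RRaT_A$ [resp. $\RR^{00}_A$] we mean the smallest $A$-type-definable additive subgroup [resp. two-sided ideal] of $\RR$ of bounded index, provided it exists. Next, $\RR^{000}_A$ is the smallest $A$-invariant two-sided ideal of bounded index. For a definable ring, $(\RR,+)^0_A$ [resp. $\RR^0_A$] is the intersection of the $A$-definable subgroups [resp. two-sided ideals] of finite index.

The next fact collects what we need from \cite{Kru}; item (2) rests on \cite{MW15,Mas18}.

\begin{fact}\label{fact:mt}
Let $X$ be a $\emptyset$-definable approximate subring.
\begin{enumerate}
\item Each $X_m$ is covered by finitely many additive translates of $X$.
\item The group $G=\RRaT_A$ exists, and $\RRaT_M\subseteq\bar X^{+4}$.
\item $\RR/G$ is a locally compact Hausdorff group in the \emph{logic topology}, in which a set is closed if and only if its preimage meets each $\bar X_m$ in a type-definable set. Images of type-definable sets are compact.
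\item $\RR^{000}_A=G+\RR\cdot G$.
\end{enumerate}
\end{fact}

Item (4) is used only to obtain the last equality in Theorem~\ref{thm:comp}. Recall also that elements with the same type over the model $M$ are equivalent under every bounded $M$-invariant equivalence relation. Hence an $M$-invariant subgroup of bounded index has $M$-invariant cosets, and its index is at most the number of types over $M$.

\section{Choosing the multiplier}\label{sec:choice}

Consider a bilinear map $\Lambda\times V\to\Omega$ of finite-dimensional spaces over a large field. If $a\in V$ maximizes $\dim\Lambda a$, then $\lambda V\subseteq\Lambda a$ for every $\lambda$ with $\lambda a=0$. This goes back to Flanders \cite{Fla62}, and it fails over small fields; see \cite[Section 3]{dSP}. We need a substitute which is valid for all abelian groups. Item (1) below is a counting argument of the kind used for locally linearly dependent operators over finite fields \cite{MS02}; the substance is in (2) and (3).

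\begin{lemma}\label{lem:choice}
Let $\Lambda,V,\Omega$ be abelian groups with $\ell(\Lambda)\leq d$, where $d\geq1$, and let $(\lambda,v)\mapsto\lambda v$ be a bi-additive map $\Lambda\times V\to\Omega$. Put $\rk\lambda=\ell(\lambda V)$ and $N_v=\{\lambda\in\Lambda:\lambda v=0\}$. Then there are $a\in V$ and subgroups $N'\leq N_a\leq P\leq\Lambda$ such that:
\begin{enumerate}
\item $\rk\lambda\leq d+2$ for all $\lambda\in N_a$;
\item $\ell(\langle PV\rangle)\leq 37d^{3/2}$;
\item $\ell(N_a/N')\leq8\sqrt d$, and $N'$ is generated by elements of rank at most $\ell(P/N_a)+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first reduce to finite $V$. The elements of finite rank form a subgroup $\Lambda_0$, and $V_0=\{v:\Lambda_0v=0\}$ has finite index in $V$. The finite case, applied to $\Lambda_0\times V/V_0\to\Omega$, gives a coset $a+V_0$. For each of the finitely many $\lambda\in\Lambda\setminus\Lambda_0$, the subgroup $\{v:\lambda v=0\}$ has infinite index. By Fact~\ref{fact:neumann}, we can choose the representative $a$ outside all these subgroups. Then $N_a\leq\Lambda_0$, and the conclusion carries over.

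So let $V$ be finite, and let $v,v',y$ be independent, uniformly random elements of $V$.

\smallskip\noindent\textbf{Step 1.} For $Z\leq\Omega$, put $N_v^Z=\{\lambda:\lambda v\in Z\}$ and
\[
\varphi(Z)=\E\,\ell(N_v^Z)\in[0,d],\qquad\delta(Z)=\E\,\ell(N_{v'}^Z\mid N_v^Z).
\]
We have $N_v^{Z+\Lambda y}\supseteq N_v^Z+N_{v+y}^Z$, and the pair $(v,v+y)$ is uniform on $V^2$. Therefore
\[
\E_y\,\varphi(Z+\Lambda y)\geq\varphi(Z)+\delta(Z).
\]
Start with $Z=0$. As long as $\delta(Z)>\sqrt d$, replace $Z$ by some $Z+\Lambda y$ for which $\varphi$ increases by more than $\sqrt d$. This happens at most $\sqrt d$ times, so we end with $\ell(Z)\leq d^{3/2}$ and $\delta(Z)\leq\sqrt d$. By averaging, there is $v_0\in V$ such that $P_1=N_{v_0}^Z$ satisfies
\begin{equation}\label{eq:P1}
\E\,\ell(P_1\mid N_v^Z)+\E\,\ell(N_v^Z\mid P_1)\leq2\sqrt d.
\end{equation}

\smallskip\noindent\textbf{Step 2.} Let $T_0=\{\lambda\in P_1:\rk\lambda\leq d+2\}$ and $P_0=\langle T_0\rangle$. For $Z'\leq\Omega$, put $\psi(Z')=\E\,\ell(P_1v\mid Z')$. Since $\ell(P_1v\mid Z)=\ell(P_1\mid N_v^Z)$, we have $\psi(Z)\leq2\sqrt d$.

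Suppose that $\lambda\in T_0$ and $\lambda V\not\subseteq Z'$. With probability at least $\frac12$ we have $\lambda v\notin Z'$, and in that case $\ell(P_1v\mid Z'+\lambda V)\leq\ell(P_1v\mid Z')-1$. Thus $\psi(Z'+\lambda V)\leq\psi(Z')-\frac12$. Starting from $Z'=Z$, such a step can be made at most $4\sqrt d$ times, and when no step is possible, $P_0V\subseteq Z'$. Hence
\begin{equation}\label{eq:P0}
\ell(\langle P_0V\rangle)\leq d^{3/2}+4\sqrt d\,(d+2).
\end{equation}

\smallskip\noindent\textbf{Step 3.} A given $\lambda$ belongs to $N_v$ with probability $2^{-\rk\lambda}$. By the union bound, \eqref{eq:P1}, and Markov's inequality, each of the following conditions fails with probability at most $\frac14$:
\begin{enumerate}[label=(\roman*)]
\item every $\lambda\in N_v$ has $\rk\lambda\leq d+2$;
\item $\ell(N_v\mid P_1)\leq8\sqrt d$;
\item $\sum_{\lambda\in P_0\cap N_v}2^{\rk\lambda}\leq4|P_0|$.
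\end{enumerate}
Choose $v=a$ satisfying all three, and put $N'=N_a\cap P_0$ and $P=P_0+N_a$.

Item (1) is (i). It implies that $N'=N_a\cap P_1$, so $\ell(N_a/N')\leq8\sqrt d$ by (ii). By (iii), more than half of the elements $\lambda$ of $N'$ satisfy $2^{\rk\lambda}\leq8|P_0|/|N'|=8|P/N_a|$, and so these elements generate $N'$. This proves (3). Finally, $P$ is generated by $P_0$ and at most $8\sqrt d$ elements of $N_a$. By (1) and \eqref{eq:P0},
\[
\ell(\langle PV\rangle)\leq d^{3/2}+12\sqrt d\,(d+2)\leq37d^{3/2}.\qedhere
\]
\end{proof}

\section{Main results}\label{sec:main}

In this section, $R$, $H$, $n$, $d$ are as in Theorem~\ref{thm:alg}, and $\Lambda=H^\perp\leq\Gamma$. Thus $\ell(\Lambda)=d$. For every $a\in R$, the set $H+aH$ is a subgroup, and
\begin{equation}\label{eq:N}
(H+aH)^\perp=\{\lambda\in\Lambda:\lambda a\in\Lambda\}.
\end{equation}
Denote this group by $N$. If $[N]$ is finite, then $[N]^\perp$ is a two-sided ideal of index $|[N]|$ contained in $H+aH$. Our task is therefore to bound $\ell([N])$.

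\begin{lemma}\label{lem:rank}
Let $\lambda\in\Lambda$, and assume that $\rho=\ell(\lambda H\mid\Lambda)$ is finite. Then:
\begin{enumerate}
\item $\ell(H\lambda\mid\Lambda)=\rho$;
\item $\ell(\lambda R^1)\leq\rho+2d$ and $\ell(R^1\lambda)\leq\rho+2d$;
\item for every finite index subgroup $K$ of $(R,+)$,
\[
\ell(\lambda R/\lambda K)=\ell(K^\perp\cap R\lambda),\qquad\ell(R\lambda/K\lambda)=\ell(K^\perp\cap\lambda R).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The groups $(\lambda H+\Lambda)/\Lambda$ and $(H\lambda+\Lambda)/\Lambda$ are the quotients of $H$ by the two kernels of the pairing $(x,y)\mapsto\lambda(xy)$ on $H\times H$. So each of them embeds in the dual of the other.

(2) As $\lambda\in\Lambda$, the group $(\lambda R^1+\Lambda)/(\lambda H+\Lambda)$ is a quotient of $R/H$. The other bound follows in the same way from (1).

(3) The kernel of $r\mapsto\lambda r$ is $(R\lambda)^\perp$. Hence $\lambda R/\lambda K\cong R/(K+(R\lambda)^\perp)$, and the dual of this group is $K^\perp\cap R\lambda$. The second formula is symmetric.
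\end{proof}

\begin{lemma}\label{lem:bimodule}
Let $\Delta\leq\Gamma$ be a sub-bimodule and $T\subseteq\Gamma$. If $\ell(R^1\lambda\mid\Delta)\leq\beta$ for all $\lambda\in T$, and $\ell(\langle TR^1\rangle\mid\Delta)\leq\alpha$, then $\ell([T]\mid\Delta)\leq\alpha\beta$.
\end{lemma}

\begin{proof}
Work modulo $\Delta$. The group $\langle TR^1\rangle$ is generated by at most $\alpha$ elements of the form $\lambda r$, where $\lambda\in T$ and $r\in R^1$. Then $[T]$ is the sum of the corresponding groups $R^1\lambda r$, and $R^1\lambda r$ is a homomorphic image of $R^1\lambda$.
\end{proof}

In particular, for $\lambda\in\Lambda$,
\begin{equation}\label{eq:cyclic}
\ell(\lambda H\mid\Lambda)\leq d+2\quad\Longrightarrow\quad\ell([\lambda])\leq(3d+2)^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:outside}(1)]
Apply Lemma~\ref{lem:choice} to the map $\Lambda\times R\to\Gamma/\Lambda$ sending $(\lambda,r)$ to $\lambda r+\Lambda$. By \eqref{eq:N}, we get $a\in R$ with $N_a=N=(H+aH)^\perp$. The right module $\langle NR^1\rangle$ is contained in $\Lambda+\langle PR\rangle$, so $\ell(\langle NR^1\rangle)\leq d+37d^{3/2}$. Its annihilator is the required left ideal. By Lemmas~\ref{lem:choice}(1) and~\ref{lem:rank}(2), we have $\ell(R^1\lambda)\leq3d+2$ for all $\lambda\in N$. So Lemma~\ref{lem:bimodule} gives $\ell([N])=O(d^{5/2})$.
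\end{proof}

For $a\in H$, Lemma~\ref{lem:choice}(1) and \eqref{eq:cyclic} already give $\ell([N])\leq d(3d+2)^2$. To reach the constant $\frac4{27}$, we first split off a small bimodule $\Delta$ which nearly contains $\Lambda\cap[\lambda]$ for every $\lambda\in N$. Modulo $\Delta$, the rank of the forms $\lambda(xy)$ on $H\times H$ will be added to one factor in Lemma~\ref{lem:bimodule} and, for the most part, subtracted from the other.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Apply Lemma~\ref{lem:choice} to the map $\Lambda\times H\to\Gamma/\Lambda$ sending $(\lambda,h)$ to $\lambda h+\Lambda$. We get $a\in H$ and $N'\leq N\leq P\leq\Lambda$, where $N=K^\perp$ for $K=H+aH$. Put $w=\ell(P/N)$. Let $T$ be a generating set of $N'$ with $\ell(\lambda H\mid\Lambda)\leq w+3$ for all $\lambda\in T$. By \eqref{eq:cyclic}, $\ell([\lambda])\leq(3d+2)^2$ for all $\lambda\in N$.

We construct a sub-bimodule $\Delta$ of $[N]$. Start with the bimodule generated by at most $8\sqrt d$ elements which generate $N$ modulo $N'$. As long as some $\lambda\in N$ has $\ell(\Lambda\cap[\lambda]\mid\Delta)>\sqrt d$, replace $\Delta$ by $\Delta+[\lambda]$. Each replacement increases $\ell(\Lambda\cap\Delta)$ by more than $\sqrt d$, so there are at most $\sqrt d$ of them. At the end,
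\begin{equation}\label{eq:Delta}
\ell(\Delta)=O(d^{5/2}),\qquad[N]=\Delta+[T],
\end{equation}
and
\begin{equation}\label{eq:absorb}
\ell(\Lambda\cap[\lambda]\mid\Delta)\leq\sqrt d\quad\text{for all }\lambda\in N.
\end{equation}
Put
\[
Q=P+(\Lambda\cap\Delta),\qquad e=\ell(N\mid\Delta),\qquad z=\ell(Q)-e.
\]

\begin{clm}\label{clm:1}
We have $0\leq w\leq z\leq d$. For all $\lambda\in N$,
\[
\ell(\Lambda\cap[\lambda])\leq z+\sqrt d,\qquad\ell(N\cap[\lambda])\leq z-w+\sqrt d.
\]
\end{clm}

\begin{proof}
Since $Q\supseteq N+(\Lambda\cap\Delta)$, we have $\ell(Q)\geq e+\ell(\Lambda\cap\Delta)$, that is, $\ell(\Lambda\cap\Delta)\leq z$. Also,
\[
0\leq\ell(N\cap\Delta)=\ell(P)-w-e\leq z-w.
\]
Now use \eqref{eq:absorb}.
\end{proof}

\begin{clm}\label{clm:2}
For $\lambda\in T$, we have $\ell(R^1\lambda\mid\Delta)\leq z+w+2\sqrt d+3$.
\end{clm}

\begin{proof}
Let $U=\Z\lambda+H\lambda$, and consider the chain $U\cap\Lambda\leq U\leq R^1\lambda$. By \eqref{eq:absorb}, $\ell(U\cap\Lambda\mid\Delta)\leq\sqrt d$. By Lemma~\ref{lem:rank}(1), $\ell(U\mid\Lambda)\leq w+3$. By Lemma~\ref{lem:rank}(3) and Claim~\ref{clm:1},
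\[
\ell(R^1\lambda/U)\leq\ell(R\lambda/H\lambda)=\ell(\Lambda\cap\lambda R)\leq z+\sqrt d.\qedhere
\]
\end{proof}

By \eqref{eq:N}, the map $\lambda\mapsto\lambda a$ sends $N$ into $\Lambda$. Put
\[
N_0=\{\lambda\in N:\lambda a\in Q\},\qquad e_0=\ell(N_0\mid\Delta),\qquad e_1=\ell(N/N_0).
\]
If $\lambda\in N\cap\Delta$, then $\lambda a\in\Lambda\cap\Delta\subseteq Q$. So $N\cap\Delta\leq N_0$, and hence $e=e_0+e_1$. Moreover, $N/N_0$ embeds in $\Lambda/Q$, so $e_1\leq d-z-e$. Therefore
\begin{equation}\label{eq:budget}
e_0+2e_1\leq d-z.
\end{equation}

\begin{clm}\label{clm:3}
$\ell(\langle NR^1\rangle\mid\Delta)\leq e_0(z-w)+e_1z+O(d^{3/2})$.
\end{clm}

\begin{proof}
Consider the subgroup $\Delta'=\Delta+\Lambda+\langle PH\rangle$. It contains $QH$, and $\ell(\Delta'\mid\Delta)=O(d^{3/2})$ by Lemma~\ref{lem:choice}(2).

If $\lambda\in N$, then $\Z\lambda+\lambda H\subseteq\Delta'$. By Lemma~\ref{lem:rank}(3) and Claim~\ref{clm:1},
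\[
\ell(\lambda R^1\mid\Delta')\leq\ell(\lambda R/\lambda H)=\ell(\Lambda\cap R\lambda)\leq z+\sqrt d.
\]
If $\lambda\in N_0$, then even $\lambda K=\lambda H+(\lambda a)H\subseteq\Delta'$, and so
\[
\ell(\lambda R^1\mid\Delta')\leq\ell(\lambda R/\lambda K)=\ell(N\cap R\lambda)\leq z-w+\sqrt d.
\]
The group $N$ is generated by $N\cap\Delta$, at most $e_0$ elements of $N_0$, and at most $e_1$ further elements. Adding up the bounds for these generators gives the claim, as $e_0+e_1\leq d$.
\end{proof}

We now apply Lemma~\ref{lem:bimodule} to $T$, with the bounds from Claims~\ref{clm:2} and~\ref{clm:3}. Using \eqref{eq:Delta}, the inequality $w\leq z$, and \eqref{eq:budget}, we obtain
\begin{align*}
\ell([N])&\leq(z+w)\bigl(e_0(z-w)+e_1z\bigr)+O(d^{5/2})\\
&\leq(e_0+2e_1)z^2+O(d^{5/2})\\
&\leq(d-z)z^2+O(d^{5/2})\leq\tfrac4{27}d^3+O(d^{5/2}).
\end{align*}
Thus $I=[N]^\perp$ is as required.

For the definable version, let $T_1=\{\lambda\in\Lambda:\ell(\lambda H\mid\Lambda)\leq d+2\}$. This set contains $N$, so $H'=T_1^\perp$ is contained in $H+aH$. The group $\langle T_1\rangle$ is generated by at most $d$ elements of $T_1$. By \eqref{eq:cyclic}, the ideal
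\[
I'=[T_1]^\perp=\{x\in R:R^1xR^1\subseteq H'\}
\]
satisfies $\log_2[R:I']\leq d(3d+2)^2$.

It remains to see that $H'$, and hence $I'$, is $A$-definable. A character $\lambda$ of $R/H$ lies in $T_1$ exactly when $\{h\in H:\lambda(hH)=0\}$ has index at most $4n$ in $H$. This is a first order condition with parameters, so it is unchanged when we pass to $\RR/\bar H=R/H$. Hence $\bar H'$ is an $A$-invariant finite union of cosets of $\bar H$, and so it is $A$-definable.
\end{proof}

\section{Connected components}\label{sec:comp}

Let $X$ be a $\emptyset$-definable approximate subring generating $R$, and let $G=\RRaT_A$. Let $\Theta$ be the group of continuous characters of $\RR/G$, regarded as functions on $\RR$. It is a small set, and $\Aut(\bar M/A)$ permutes it. Each of its elements is $M$-invariant, because the cosets of $G$ are. For $\chi\in\Theta$, define the $M$-invariant subgroups
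\[
S_\chi=\{r\in\RR:\chi(rG)=0\},\qquad S'_\chi=\{r\in\RR:\chi(Gr)=0\}.
\]

\begin{lemma}\label{lem:dichotomy}
Each of the groups $S_\chi$, $S'_\chi$ either equals $\RR$ or has unbounded index.
\end{lemma}

\begin{proof}
By symmetry, we treat only $S_\chi$. Let $\Theta_0$ be the set of those $\chi$ for which $S_\chi$ has bounded index. The cosets of these groups are $M$-invariant, so $\bigcap_{\chi\in\Theta_0}S_\chi$ has bounded index as well. Let $F$ be a small set of representatives of its cosets. Then
\begin{align*}
G'&=\{g\in G:\chi(rg)=0\text{ for all }\chi\in\Theta_0,\ r\in\RR\}\\
&=\{g\in G:\chi(rg)=0\text{ for all }\chi\in\Theta_0,\ r\in F\}.
\end{align*}
The first description shows that $G'$ is $A$-invariant. The second shows that it is type-definable and that $G/G'$ embeds in $\T^{\Theta_0\times F}$, so $G'$ has bounded index. By the minimality of $G$, we get $G'=G$. Thus $S_\chi=\RR$ for all $\chi\in\Theta_0$.
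\end{proof}

\begin{definition}
A \emph{thin coset} is a coset of some $S_\chi$ or $S'_\chi$ of unbounded index. An element $a\in\RR$ is \emph{regular} if the set of realizations of $\tp(a/M)$ is not covered by a small family of thin cosets.
\end{definition}

\begin{lemma}\label{lem:regular}
Let $Y\subseteq\RR$ be an $M$-invariant set such that boundedly many additive translates of $Y$ cover $\RR$. Then $Y$ contains a regular element. In particular, both $G$ and $\bar X$ do.
\end{lemma}

\begin{proof}
Every nontrivial subgroup of $\T$ meets $[\frac13,\frac23]$. So $r\notin S_\chi$ if and only if $\chi(rg)\in[\frac13,\frac23]$ for some $g\in G$, and similarly for $S'_\chi$. Hence the complement of a thin coset meets each $\bar X_m$ in a type-definable set. By compactness, a type-definable set covered by a small family of thin cosets is covered by finitely many of them.

Suppose that $Y$ has no regular element. As there are boundedly many types over $M$, the set $Y$ is covered by a small family of thin cosets. Then so is $\RR$, and therefore $G$ is covered by finitely many thin cosets. A subgroup of unbounded index in $\RR$ meets $G$ in a subgroup of infinite index in $G$. This contradicts Fact~\ref{fact:neumann}.
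\end{proof}

Call an $M$-invariant set $D\subseteq\RR$ \emph{thick in $G$} if there is $k$ such that for any $y_1,\dots,y_k\in G$ we have $y_i-y_j\in D$ for some $i<j$. For example, $\bar X^{+2}$ is thick in $G$, since finitely many translates of $\bar X$ cover $G$. The next theorem, together with Lemma~\ref{lem:regular}, yields Theorem~\ref{thm:comp}.

\begin{theorem}\label{thm:full}
The ideal $\RR^{00}_A$ exists and equals $\RR^{000}_A$. For every regular $a$:
\begin{enumerate}
\item $\RR^{00}_A=G+aG=G+Ga$;
\item $\RR^{00}_A=G+a(G\cap D)=G+(G\cap D)a$ for every $D$ which is thick in $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $J$ and $J'$ be the left and the right ideal generated by $G$. If $\chi\in\Theta$ does not vanish on $J$, then $S_\chi\neq\RR$, so $S_\chi$ is thin by Lemma~\ref{lem:dichotomy}. As $S_\chi$ is $M$-invariant and $a$ is regular, $a\notin S_\chi$. In other words, every $\chi\in\Theta$ which vanishes on $aG$ vanishes on $J$.

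The group $G+aG$ is type-definable, so its image in $\RR/G$ is closed. By duality, $J\subseteq G+aG$. The reverse inclusion is clear, so $J=G+aG$. Symmetrically, $J'=G+Ga$.

These equalities hold for every regular element, in particular for some $b\in G$. Then $J=G+bG\subseteq J'$ and $J'=G+Gb\subseteq J$. So $J=J'$ is a two-sided ideal of bounded index. It is type-definable and $A$-invariant, hence $A$-type-definable. Every $A$-type-definable ideal of bounded index contains $G$, and so contains $J$. Thus $J=\RR^{00}_A$. Since $G+aG\subseteq G+\RR\cdot G\subseteq J$, Fact~\ref{fact:mt}(4) gives $J=\RR^{000}_A$.

(2) We prove the first equality; the second is symmetric. Choose recursively realizations $a_1,a_2,\dots$ of $\tp(a/M)$ with the following property: whenever $\chi_1,\dots,\chi_j\in\Theta$ and $\chi_j(J)\neq0$, the function $y\mapsto\sum_{i\leq j}\chi_i(a_iy)$ is not identically zero on $G$. This is possible because $a$ is regular. Indeed, for fixed $\chi_1,\dots,\chi_j$ and $a_1,\dots,a_{j-1}$, the values of $a_j$ violating the requirement form either the empty set or a coset of $S_{\chi_j}$, which is thin.

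For each $m$, consider the homomorphism
\[
G\to(J/G)^m,\qquad y\mapsto(a_1y+G,\dots,a_my+G).
\]
We check that it is onto. It factors continuously through the space of types over $M\cup\{a_1,\dots,a_m\}$ concentrated on $G$, so its image is compact. Suppose that a character $(\chi_1,\dots,\chi_m)$ of $(\RR/G)^m$ vanishes on the image but not on $(J/G)^m$. Taking the largest $j$ with $\chi_j(J)\neq0$, we contradict the choice of $a_j$. So surjectivity follows by duality.

Let $k$ witness the thickness of $D$. Take $m=\binom k2$, and rename $a_1,\dots,a_m$ as $a_{ij}$, where $1\leq i<j\leq k$. Fix $x\in J$. By surjectivity, there are $y_1,\dots,y_k\in G$ such that $a_{ij}y_l\in x+G$ if $l=i$, and $a_{ij}y_l\in G$ otherwise. For some $i<j$, the element $y=y_i-y_j$ lies in $G\cap D$, and $a_{ij}y\in x+G$. An automorphism over $M$ sending $a_{ij}$ to $a$ preserves both $G\cap D$ and $x+G$. Hence $x\in G+a(G\cap D)$. The reverse inclusion is clear.
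\end{proof}

By \cite{Kru}, the quotient map $f\colon R\to\RR/\RR^{00}_M$, with the logic topology on the target, is the universal definable locally compact model of $X$.

\begin{corollary}\label{cor:model}
There are $a\in X$ and a neighborhood $U$ of $0$ in $\RR/\RR^{00}_M$ such that $f^{-1}[U]\subseteq X^{+4}+aX^{+2}$.
\end{corollary}

\begin{proof}
Take $A=M$ and a regular $b\in\bar X$. By Theorem~\ref{thm:full}(2) and Fact~\ref{fact:mt}(2), $\RR^{00}_M\subseteq\bar X^{+4}+b\bar X^{+2}$. By compactness, there is an $M$-definable set $E$ with $\RR^{00}_M\subseteq\bar E\subseteq\bar X^{+4}+b\bar X^{+2}$. As $M\prec\bar M$, some $a\in X$ satisfies $E\subseteq X^{+4}+aX^{+2}$. The cosets of $\RR^{00}_M$ contained in $\bar E$ form the required open set $U$.
\end{proof}

For a topological ring $R$, take $M=R$ with the full structure (all relations on $R$ are named) and $A=\emptyset$. Let $\mu$ be the group of infinitesimals of $\RR$. Following \cite{GJK22}, put $G_{\topo}=G+\mu$ and $\RR^{00}_{\topo}=\RR^{00}_\emptyset+\mu$. The latter is a two-sided ideal by \cite[Lemma 3.29]{GJK22}. The next corollary strengthens the corresponding theorems of \cite{KR22}.

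\begin{corollary}\label{cor:top}
Let $R$ be a $\emptyset$-definable ring, and let $a$ be regular.
\begin{enumerate}
\item $\RR^0_A=(\RR,+)^0_A+a(\RR,+)^0_A$.
\item If $R$ is a topological ring, then $\RR^{00}_{\topo}=G_{\topo}+aG_{\topo}$.
\end{enumerate}
The same holds with $a$ on the right.
\end{corollary}

\begin{proof}
In both items, $(\supseteq)$ holds because the left hand side is an ideal containing the additive component in question. In (2), the inclusion $(\subseteq)$ is immediate from Theorem~\ref{thm:full}.

For (1), let $H$ be an $A$-definable subgroup of finite index. The group $\bar H+\RR^{00}_A$ is an $A$-invariant finite union of cosets of $\bar H$, so it is $A$-definable. The largest ideal contained in it is $A$-definable and contains $\RR^{00}_A$, so it has finite index. Thus $\RR^0_A\subseteq\bar H+\RR^{00}_A=\bar H+aG$. By compactness, $\RR^0_A\subseteq(\RR,+)^0_A+aG$, and $G\subseteq(\RR,+)^0_A$.
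\end{proof}

\section{Examples}\label{sec:examples}

Both examples are finite $\F_2$-algebras. Unless stated otherwise, dimensions, duals, and linear maps are taken over $\F_2$.

\subsection{Example: a subring containing only small ideals}

\begin{proposition}\label{prop:sharp}
For every $k\geq1$ and $d=3k$, there is a finite ring $R$ with a subring $H$ of index $2^d$ such that every two-sided ideal $I$ of $R$ contained in $H$ has $\log_2[R:I]\geq\frac4{27}d^3$.
\end{proposition}

\begin{proof}
Let $\dim Y=2k$ and $\dim Q=k$. Let $C$ be the space of all bilinear maps $Y\times Y\to Q$, so $\dim C=4k^3=\frac4{27}d^3$. Put $E=C\oplus Y$ and
\[
R=E\oplus E^{\otimes2}\oplus E^{\otimes3},
\]
with the tensor product as multiplication and with products of degree above $3$ set to zero. Expand $R$ as the direct sum of the tensor products of one, two, or three factors $C$ or $Y$. Define a linear surjection $\pi\colon R\to Y\oplus Q$ as follows. It is the identity on $Y$, it sends $y\otimes c\otimes y'\in Y\otimes C\otimes Y$ to $c(y,y')$, and it vanishes on all the other summands. Then $H=\ker\pi$ has index $2^{3k}$.

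The degree one component of any element of $H$ lies in $C$. Hence a product of two elements of $H$ lies in
\[
E^{\otimes2}+C\otimes E\otimes E+E\otimes E\otimes C\subseteq H,
\]
and so $H$ is a subring. Let $I\subseteq H$ be a two-sided ideal. If $c\in I\cap C$, then $c(y,y')=\pi(ycy')=0$ for all $y,y'\in Y$. Thus $I\cap C=0$, and $[R:I]\geq|C|$.
\end{proof}

Passing to $\F_2\oplus H\subseteq\F_2\oplus R$ gives a unital example with the same bound.

\subsection{Example: additive polynomials}

Here we prove Theorem~\ref{thm:outside}(2). The construction combines the classical additive polynomials vanishing on a subspace \cite{Ore33} with a tensor power argument.

Fix $t,s\geq1$, and put $q=2^t$ and $\F=\F_{2^{t+1}}$. Let $S_j$ be the space of polynomials in $\F[x_1,\dots,x_s]$ of degree at most $j$ in each variable. Its dimension over $\F$ is $(j+1)^s$. Put $V=S_2$, $\Omega=S_{3q-1}$, and
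\[
L=\Bigl\{\,p(u)=\sum_{i=0}^tc_iu^{2^i}\ :\ c_i\in S_{3q-1-2^{i+1}}\Bigr\},
\]
where $u$ is a new variable. The coefficient $c_t$ ranges over $S_{q-1}$. Evaluation $(p,v)\mapsto p(v)$ is an $\F_2$-bilinear map $L\times V\to\Omega$. Let $W=\Omega^*$ and $Q=L^*$, and define a bilinear map $B\colon V\times W\to Q$ by
\[
B(v,w)(p)=w(p(v)).
\]
Let $\Sigma\subseteq Q$ be the set of sums of $t$ values of $B$.

\begin{lemma}\label{lem:additive}
If $W'\leq W$ and $\langle B(V,W')\rangle\subseteq\Sigma$, then $\dim W/W'\geq(3q)^s$.
\end{lemma}

\begin{proof}
Let $\Omega'\leq\Omega$ be the annihilator of $W'$, and let $U\leq L$ be the annihilator of $\langle B(V,W')\rangle$. Then $\dim\Omega'=\dim W/W'$, and $p(V)\subseteq\Omega'$ for all $p\in U$.

We first show that $c_t[U]=S_{q-1}$. If not, take a nonzero functional $\varphi$ on $S_{q-1}$ which vanishes on $c_t[U]$. Then $\varphi\circ c_t\in\langle B(V,W')\rangle$, so
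\[
\varphi\circ c_t=\sum_{j=1}^tB(v_j,w_j)
\]
for some $v_j\in V$ and $w_j\in W$. Define
\[
p_0(u)=u,\qquad p_j(u)=p_{j-1}(u)^2+p_{j-1}(v_j)\,p_{j-1}(u).
\]
By induction, $p_j$ is a monic additive polynomial of degree $2^j$, it vanishes at $v_1,\dots,v_j$, and its coefficient at $u^{2^i}$ lies in $S_{2(2^j-2^i)}$. Hence $gp_t\in L$ for every $g\in S_{q-1}$, and
\[
\varphi(g)=(\varphi\circ c_t)(gp_t)=\sum_jw_j(gp_t(v_j))=0.
\]
This contradicts $\varphi\neq0$.

Now let $p\in U$ and $v\in V$. For every $\xi\in\F$, the space $\Omega'$ contains $p(\xi v)=\sum_i\xi^{2^i}c_iv^{2^i}$. The maps $\xi\mapsto\xi^{2^i}$, for $0\leq i\leq t$, are distinct automorphisms of $\F$, so they are linearly independent over $\F$. It follows that the $\F$-span of $\Omega'$ contains $c_tv^q$. By the previous paragraph, this span contains $gv^q$ for all $g\in S_{q-1}$ and $v\in S_2$. Every monomial of $S_{3q-1}$ has this form, so $\dim\Omega'\geq\dim_\F\Omega=(3q)^s$.
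\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outside}(2)]
Put $m=(3q-2)^s$, so that $(3q)^s=m^{\theta_t}$. Take a space $Y$ of dimension $m$, and let $C=\Hom(Y,W)$ and $C'=\Hom(Y,Q)$. Let $R$ be the ring of matrices
\[
\begin{pmatrix}0&V&C'&Q\\0&0&C&W\\0&0&0&Y\\0&0&0&0\end{pmatrix},
\]
where the entries are multiplied by the rules
\[
vc=B(v,c(\cdot)),\qquad cy=c(y),\qquad vw=B(v,w),\qquad c'y=c'(y).
\]
The multiplication is associative because $(vc)y=v(cy)$. Let $H=C\oplus C'\oplus W$. Its index is $2^d$ with $d=\dim V+\dim Y+\dim Q$, so
\[
m\leq d\leq\bigl((t+1)+1+(t+1)^2\bigr)m.
\]
Every element of $R\cdot H$ has the form $vc+vw$, where $vc\in H$. Hence $H+(R\cdot H)^{+t}=H+\Sigma$, and this set meets $Q$ in $\Sigma$.

Let $I\subseteq H+\Sigma$ be a left ideal, and put $W'=I\cap W$. Then $\langle B(V,W')\rangle\subseteq I\cap Q\subseteq\Sigma$. By Lemma~\ref{lem:additive},
\[
\log_2[R:I]\geq\dim W/W'\geq m^{\theta_t}.
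\]
If $I$ is two-sided, then also $I\cap C\subseteq\Hom(Y,W')$, and so $\log_2[R:I]\geq m^{1+\theta_t}$. Letting $s\to\infty$ completes the proof.
\end{proof}

\section{An algebraic restatement and final comments}\label{sec:final}

Theorem~\ref{thm:comp} has a consequence which does not mention model theory. A \emph{Bohr neighborhood} in $(R,+)$ is a set of the form $\bigcap_{i\leq k}\lambda_i^{-1}[(-\varepsilon,\varepsilon)]$, where $\lambda_i\in\Gamma$ and $\varepsilon>0$.

\begin{corollary}
Let $R$ be a ring which is unital or of positive characteristic, and let $D$ be a Bohr neighborhood in $(R,+)$. Then for some $a\in D$ the set $D+aD$ contains a two-sided ideal of finite index.
\end{corollary}

\begin{proof}
Equip $R$ with the full structure. Intersecting over all $\varepsilon>0$ gives a $\emptyset$-type-definable subgroup of bounded index inside $\bar D$, so $G\subseteq\bar D$. For these rings, $\RR^{00}_\emptyset=\RR^0_\emptyset$ by \cite[Corollary 2.10]{KR22}. So Theorem~\ref{thm:comp} gives $b\in\bar D$ with $\RR^0_\emptyset\subseteq\bar D+b\bar D$. By compactness, $\bar I\subseteq\bar D+b\bar D$ for some two-sided ideal $I$ of $R$ of finite index. As $R\prec\RR$, we can replace $b$ by some $a\in D$.
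\end{proof}

For multipliers from $H$, Theorem~\ref{thm:alg} and Proposition~\ref{prop:sharp} settle the index problem up to lower order terms in the exponent. For multipliers from $R$, one question remains.

\begin{question}
What is the infimum of those $\theta$ for which $H+R\cdot H$ always contains a left ideal of index at most $2^{O(d^\theta)}$?
\end{question}

By Theorem~\ref{thm:outside}, this infimum lies between $\log_46$ and $\frac32$. The corresponding infimum for two-sided ideals lies between $1+\log_46$ and $\frac52$.

\end{document}
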